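\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline{\Omega}}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title[A direct proof of epsilon-regularity]{A direct proof of epsilon-regularity\\ for a free boundary system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two non-negative functions $u$ and $v$, with a common positivity set $\Om$, which satisfy
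$$-\Delta u=f\quad\text{and}\quad-\Delta v=g\quad\text{in }\Om,\qquad
\frac{\partial u}{\partial n}\frac{\partial v}{\partial n}=Q\quad\text{on }\partial\Om\cap B_1 .$$
Maiale, Tortone and Velichkov showed that the flat free boundaries of this system are $C^{1,\alpha}$. We give a short proof of their theorem which uses no Harnack inequality (interior, boundary or partial) and no compactness argument. We glue $u-x_d$ to the mirror image of $v-x_d$ and, by a single comparison, we trap the resulting function between two Poisson integrals whose data nearly agree outside a thin band. The improvement of flatness then follows from Taylor's formula. The proof needs no sign condition on $f$ and $g$.
\end{abstract}
\maketitle

\section{Introduction}

Let $B_1$ be the unit ball of $\R^d$, $d\ge2$. We study pairs of non-negative functions $u,v\in C(B_1)$ with the same positivity set
$$\Om:=\{u>0\}=\{v>0\},$$
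which solve
\begin{equation}\label{e:system}
\begin{cases}
-\Delta u=f&\text{in}\quad\Om,\\
-\Delta v=g&\text{in}\quad\Om,\smallskip\\
\dfrac{\partial u}{\partial n}\dfrac{\partial v}{\partial n}=Q&\text{on}\quad\partial\Om\cap B_1 .
\end{cases}
\end{equation}
Here $f,g\in L^\infty(B_1)$, and the weight $Q$ is positive and continuous. We use the most general notion of solution considered by Maiale, Tortone and Velichkov \cite[Definition 2.4]{mtv}.\footnote{Statements in \cite{mtv} are quoted with the numbering of the arXiv version.}

\begin{definition}[Solutions]\label{d:solution}
An open ball $D$ is \emph{tangent} at $x_0\in\partial\Om\cap B_1$ if $\partial D\cap\partial\Om=\{x_0\}$ and $D$ lies either in $\Om$ or in $\R^d\setminus\cOm$. The pair $(u,v)$ is a \emph{solution} of \eqref{e:system} if the first two equations hold in the sense of distributions and if, for each $x_0\in\partial\Om\cap B_1$ with a tangent ball, there are radii $r_n\downarrow0$, a unit vector $\nu$ and numbers $a_0,b_0>0$ with $a_0b_0=Q(x_0)$ such that
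$$\frac{u(x_0+r_nx)}{r_n}\to a_0(x\cdot\nu)_+\quad\text{and}\quad
\frac{v(x_0+r_nx)}{r_n}\to b_0(x\cdot\nu)_+\quad\text{uniformly in }B_1.$$
\end{definition}

\begin{definition}[Flatness]\label{d:flat}
Let $|\nu|=1$ and let $a,b>0$ satisfy $ab=1$. The pair $(u,v)$ is \emph{$\eps$-flat}, with direction $\nu$ and slopes $a,b$, if
$$(x\cdot\nu-\eps)_+\le \frac{u(x)}a\le(x\cdot\nu+\eps)_+\quad\text{and}\quad
(x\cdot\nu-\eps)_+\le \frac{v(x)}b\le(x\cdot\nu+\eps)_+\quad\text{in }B_1.$$
\end{definition}

In the model case, the result that we reprove reads as follows.

\begin{theorem}[{\cite[Theorem 1.3]{mtv}}]\label{t:model}
Let $\alpha\in(0,1)$, $f=g=0$ and $Q=1$. There is $\eps_0=\eps_0(d,\alpha)>0$ such that, for every $\eps_0$-flat solution of \eqref{e:system}, $\partial\Om$ is $C^{1,\alpha}$ in $B_{1/2}$.
\end{theorem}

This is a special case of Theorem \ref{t:main}, which allows general $f$, $g$ and $Q$. We review the earlier proofs in Section \ref{sub:earlier} and describe the new one in Section \ref{sub:sketch}.

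\subsection{The one-phase problem and the known proofs for systems}\label{sub:earlier}
When $u=v$, \eqref{e:system} is the one-phase Bernoulli problem. The regularity of its flat free boundaries goes back to Alt and Caffarelli \cite{ac} and, for viscosity solutions, to Caffarelli \cite{caf}. De Silva \cite{ds} later found a proof based on a partial Harnack inequality, which makes the functions $(u-x_d)/\eps$ compact as $\eps\to0$. De Silva and Tortone \cite{dt} extended this method to the vectorial Bernoulli problem.

The product condition in \eqref{e:system} is the optimality condition for a class of integral shape functionals; see \cite{bmmtv} and the survey \cite{tv}. If $\Om$ is already known to support a boundary Harnack principle, one can reduce the system to a scalar problem, as Aguilera, Caffarelli and Spruck did for minimizers in \cite{acs}. Definition \ref{d:solution} gives no such information a priori, and the only earlier proof we know of in this generality is the one in \cite{mtv}.

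That proof follows De Silva's scheme and has four stages. A partial Harnack inequality is first proved for $\sqrt{uv}$ and $\frac12(u+v)$. It is transferred to $u$ and $v$ by means of the boundary Harnack principle. It is then iterated to obtain Hausdorff convergence of the normalized graphs along a contradicting sequence. Finally, the limits $\tilde u,\tilde v$ are shown to be viscosity solutions, and then classical solutions, of
\begin{equation}\label{e:linear}
\Delta\tilde u=\Delta\tilde v=0\quad\text{in }\{x_d>0\},\qquad
\tilde u=\tilde v\quad\text{and}\quad\partial_d\tilde u+\partial_d\tilde v=0\quad\text{on }\{x_d=0\}.
\end{equation}

\subsection{Plan of the paper and idea of the proof}\label{sub:sketch}
We replace these four stages by one comparison argument. Problem \eqref{e:linear} says precisely that $\tilde u$ and the mirror image of $\tilde v$ are the two halves of one harmonic function. We therefore take an $\eps$-flat solution, with direction $e_d$ and slopes $1$, and consider
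\begin{equation}\label{e:U}
U(x',x_d):=\frac1\eps\begin{cases}
u(x',x_d)-x_d&\text{if }x_d\ge0,\\
v(x',-x_d)+x_d&\text{if }x_d<0.
\end{cases}
\end{equation}
Lemma \ref{l:comparison} shows, in essence, that $U$ obeys the comparison principle with respect to harmonic functions, up to a small error. Its barriers for $u$ and $v$ have the form $(1\pm\eps k)\varphi$. They have the same zero set, and the factors $1\pm\eps k$ cancel to first order in the product of their slopes.

Outside the band $\{|x_d|<\delta\}$, interior estimates control $U$. Inside it we know only that $|U|\le1$, and this is where a partial Harnack inequality would normally be used. Instead, on the sphere $\partial B_{1/2}$, we simply raise or lower the data by $2$ in the band. The band has harmonic measure $O(\delta)$, so the upper and lower Poisson integrals differ by $O(\delta)$ in $B_{1/4}$. Thus $U$ is close to a harmonic function (Proposition \ref{p:approx}).

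Several ingredients are borrowed. Improving flatness by linearization, with test functions of the form $x_d+\eps P$, is the strategy of \cite{ds}. Problem \eqref{e:linear}, its splitting into an even and an odd part, and the rule for updating the direction and the slopes come from \cite{mtv}. Neglecting a boundary set of small harmonic measure is a classical device of potential theory. The final iteration is standard (see \cite[Chapter 8]{vel}), and we include it for completeness. The contribution of this paper is the argument of Section \ref{s:comparison}.

Section \ref{s:viscosity} puts the boundary condition in the form that we need, and Section \ref{s:statement} states the general theorem. Its proof occupies Sections \ref{s:comparison} and \ref{s:improvement}.

\section{The boundary condition in viscosity form}\label{s:viscosity}

\subsection{Notation and classical estimates}
To treat $u$ and $v$ together, we use an index $\sigma\in\{1,-1\}$ and write
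$$u_1:=u,\qquad u_{-1}:=v,\qquad R_\sigma(x',x_d):=(x',\sigma x_d),\qquad B:=B_{1/2}.$$
A formula containing $\sigma$ is meant for both values, unless we say otherwise. The letters $C,C_0,C_1$ denote constants depending only on $d$.

Besides the basic properties of harmonic functions \cite[Chapter 2]{gt}, we use two textbook estimates and nothing else.
\begin{enumerate}[(E1)]
\item If $w$ is continuous and bounded in $B_r(x)$ and $\Delta w\in L^\infty(B_r(x))$, then $w$ is $C^1$ and $|\nabla w(x)|\le C\big(r^{-1}\|w\|_\infty+r\|\Delta w\|_\infty\big)$ (\cite[Theorem 3.9]{gt} and mollification).
\item If $\psi\in C^\infty(\overline B)$, then the harmonic function $h$ in $B$ with $h=\psi$ on $\partial B$ satisfies $\|h\|_{C^3(\overline B)}\le C\|\psi\|_{C^N(\overline B)}$, where $N=N(d)$ (\cite[Theorem 8.13]{gt} and the Sobolev embedding).
\end{enumerate}

\subsection{Pairs of test functions}
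The free boundary condition enters the proof only through the next lemma, a variant of \cite[Lemma 2.9]{mtv}.

\begin{lemma}\label{l:viscosity}
Let $(u,v)$ be a solution of \eqref{e:system} and let $x_0\in\partial\Om\cap B_1$. Let $\varphi,\mu_1,\mu_{-1}$ be $C^2$ near $x_0$, with $\varphi(x_0)=0$, $\nabla\varphi(x_0)\neq0$ and $\mu_\sigma>0$.
\begin{enumerate}[\rm(a)]
\item If $u_\sigma\le\mu_\sigma\varphi$ in $\cOm$ near $x_0$, then $Q\le\mu_1\mu_{-1}|\nabla\varphi|^2$ at $x_0$.
\item If $u_\sigma\ge\mu_\sigma\varphi$ in a neighborhood of $x_0$, then $Q\ge\mu_1\mu_{-1}|\nabla\varphi|^2$ at $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $x_0$, we have $\{\varphi<0\}\subset\R^d\setminus\cOm$ in case (a) and $\{\varphi>0\}\subset\Om$ in case (b). Each of the sets $\{\pm\varphi>0\}$ contains $\overline D\setminus\{x_0\}$ for arbitrarily small balls $D$ with $x_0\in\partial D$. So there is a tangent ball at $x_0$, and Definition \ref{d:solution} applies.

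In case (a) we have $u\le\mu_1\varphi_+$ near $x_0$. Blowing up along $r_n$ gives
$$a_0(x\cdot\nu)_+\le\mu_1(x_0)\big(x\cdot\nabla\varphi(x_0)\big)_+\quad\text{in }B_1.$$
Taking suprema, we get $a_0\le\mu_1(x_0)|\nabla\varphi(x_0)|$. Likewise $b_0\le\mu_{-1}(x_0)|\nabla\varphi(x_0)|$, and we multiply the two bounds. In case (b) we have $u_\sigma\ge\mu_\sigma\varphi_+$, and all these inequalities are reversed.
\end{proof}

\section{Statement of the general theorem}\label{s:statement}

\begin{theorem}\label{t:main}
For every $\alpha\in(0,1)$ there is $\eps_0=\eps_0(d,\alpha)>0$ with the following property. Let $f,g\in L^\infty(B_1)$ and $Q\in C^{0,\alpha}(B_1)$. Let $(u,v)$ be a solution of \eqref{e:system} which is $\eps_0$-flat with slopes $a,b$, and assume that
\begin{equation}\label{e:small}
\|f\|_{L^\infty(B_1)}\le a\eps_0,\qquad \|g\|_{L^\infty(B_1)}\le b\eps_0,\qquad\|Q-1\|_{L^\infty(B_1)}\le\eps_0.
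\end{equation}
Then $\partial\Om$ is $C^{1,\alpha}$ in $B_{1/2}$: near each point of $\partial\Om\cap B_{1/2}$, the set $\Om$ is, up to a rotation, the region above the graph of a $C^{1,\alpha}$ function.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{mtv}. There the solution is $\eps$-flat, $f,g\ge0$, $\|f\|_\infty+\|g\|_\infty\le\eps^2$ and $\|Q-1\|_\infty\le\eps$. These hypotheses imply ours as soon as $\eps\le\min\{\eps_0,a,b\}$. The slopes appear because the normalization $(u,v)\mapsto(u/a,v/b)$ also divides $f$ and $g$. The threshold in \cite{mtv} is of the same kind: in Lemma 4.3 there it depends on an upper bound for the slopes, and in Section 5 the slopes are set equal to $1$. When $f=g=0$ the slopes play no role.
\end{remark}

\begin{remark}
In \cite{mtv} the condition $f,g\ge0$ serves to make $\sqrt{uv}$ superharmonic. We never use this function, so $f$ and $g$ may change sign. Note also that $\eps_0$ does not depend on the H\"older seminorm of $Q$.
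\end{remark}

\section{A comparison principle}\label{s:comparison}

In this section $(u,v)$ is a solution of \eqref{e:system} such that
\begin{equation}\label{e:flat}
(x_d-\eps)_+\le u_\sigma\le(x_d+\eps)_+\qquad\text{and}\qquad |f|,\ |g|,\ |Q-1|\le\delta\eps\qquad\text{in }B_1,
\end{equation}
where $0<\eps,\delta\le\frac1{10}$. In particular, within $B_1$,
\begin{equation}\label{e:flat2}
\{x_d>\eps\}\subset\Om\subset\cOm\subset\{x_d\ge-\eps\}\qquad\text{and}\qquad|u_\sigma-x_d|\le\eps\quad\text{in }\{x_d\ge-\eps\}.
\end{equation}

\begin{lemma}[Comparison with harmonic functions]\label{l:comparison}
Let $h$ be harmonic in $B$, with $\|h\|_{C^3(\overline B)}\le K$. Suppose that \eqref{e:flat} holds with $\eps$ small enough, depending only on $d$, $\delta$ and $K$.
\begin{enumerate}[\rm(a)]
\item If $u_\sigma\le x_d+\eps\,h\circ R_\sigma$ on $\cOm\cap\partial B$ for both $\sigma$, then
$$u_\sigma\le x_d+\eps\,h\circ R_\sigma+2\delta\eps\quad\text{in }\cOm\cap B.$$
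\item If $u_\sigma\ge x_d+\eps\,h\circ R_\sigma$ on $\partial B$ for both $\sigma$, then
$$u_\sigma\ge x_d+\eps\,h\circ R_\sigma-2\delta\eps\quad\text{in }B.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof the constants in $O(\cdot)$ depend only on $d$ and $K$. We split $h$ into its even and odd parts by writing $h\circ R_\sigma=m+\sigma x_dk$, where
$$m(x):=\frac{h(x',x_d)+h(x',-x_d)}2,\qquad k(x):=\frac12\int_{-1}^1(\partial_dh)(x',sx_d)\,ds.$$
Both $m$ and $k$ are $O(1)$ in $C^2(\overline B)$. Since $m$ is even, $\partial_dm=O(|x_d|)$. We also set
$$\mu_\sigma:=1+\sigma\eps k\qquad\text{and}\qquad p(x):=x_d+x_d^2.$$
For small $\eps$ we have $\mu_\sigma\ge\frac12$. The oscillation of $p$ over $\overline B$ equals $1$.

\medskip\noindent{\it Proof of} (a). Let
$$\varphi:=x_d+\eps(m-\delta p+t),$$
where $t$ is the least real number such that
\begin{equation}\label{e:touch}
u_\sigma\le\mu_\sigma\varphi\quad\text{in }\cOm\cap\overline B\quad\text{for both }\sigma.
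\end{equation}
The set $\cOm\cap\overline B$ is compact and non-empty, and on it $u_\sigma/\mu_\sigma=x_d+O(\eps)$ by \eqref{e:flat2}. Hence $t$ exists, $t=O(1)$, and equality holds in \eqref{e:touch} at some point $x_0$ for at least one $\sigma$. Expanding the product, we find
\begin{equation}\label{e:expand}
\mu_\sigma\varphi=x_d+\eps\big(h\circ R_\sigma-\delta p+t\big)+\sigma\eps^2k\,(m-\delta p+t),
\end{equation}
where the last term is $O(\eps^2)$ in $C^2(\overline B)$. There are three cases.

\smallskip\noindent{\it Case 1: $x_0\in\Om\cap B$.} Then one of the functions $u_\sigma-\mu_\sigma\varphi$ has a local maximum at $x_0$. This is impossible, because \eqref{e:flat} and \eqref{e:expand} give
$$\Delta(u_\sigma-\mu_\sigma\varphi)\ge-\delta\eps+2\delta\eps+O(\eps^2)\ge\tfrac12\delta\eps\quad\text{in }\Om\cap B.$$

\smallskip\noindent{\it Case 2: $x_0\in\partial\Om\cap B$.} Then $\varphi(x_0)=0$ and $|x_0\cdot e_d|\le\eps$. Thus, at $x_0$, we have $\partial_d\varphi=1-\delta\eps+O(\eps^2)$ and $\nabla_{x'}\varphi=O(\eps)$. Since $\mu_1\mu_{-1}=1-\eps^2k^2$, we obtain
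$$\mu_1\mu_{-1}|\nabla\varphi|^2=1-2\delta\eps+O(\eps^2)<1-\delta\eps\le Q\quad\text{at }x_0.$$
This contradicts Lemma \ref{l:viscosity}(a).

\smallskip\noindent{\it Case 3: $x_0\in\cOm\cap\partial B$.} This is the only possibility left. The hypothesis and \eqref{e:expand}, evaluated at $x_0$, give $t\le\delta p(x_0)+O(\eps)$. By \eqref{e:touch} and \eqref{e:expand}, in $\cOm\cap B$ we then have
$$u_\sigma-x_d-\eps\,h\circ R_\sigma\le\delta\eps\big(p(x_0)-p\big)+O(\eps^2)\le2\delta\eps.$$

\medskip\noindent{\it Proof of} (b). Now let $\varphi:=x_d+\eps(m+\delta p+t)$, where $t$ is the largest number such that $u_\sigma\ge\mu_\sigma\varphi$ in the whole of $\overline B$ for both $\sigma$. Again $t=O(1)$, since $u_\sigma\ge x_d-\eps$ and $u_\sigma(0)\le\eps$. Formula \eqref{e:expand} holds with $-\delta$ in place of $\delta$. Let $x_0$ be a contact point.

If $x_0\in B\setminus\cOm$, then $\varphi(x_0)=0$ and $\varphi\le0$ near $x_0$, which is impossible as $\partial_d\varphi=1+O(\eps)>0$. In $\Om\cap B$ we have $\Delta(u_\sigma-\mu_\sigma\varphi)\le-\frac12\delta\eps$, which excludes a local minimum. On $\partial\Om\cap B$ we have $\mu_1\mu_{-1}|\nabla\varphi|^2=1+2\delta\eps+O(\eps^2)>Q$, so Lemma \ref{l:viscosity}(b) excludes a contact there. Hence $x_0\in\partial B$, and the hypothesis gives $t\ge-\delta p(x_0)+O(\eps)$. Therefore, in $B$,
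\[u_\sigma-x_d-\eps\,h\circ R_\sigma\ge\delta\eps\big(p-p(x_0)\big)+O(\eps^2)\ge-2\delta\eps.\qedhere\]
\end{proof}

We now apply the lemma to two harmonic functions built from the solution itself.

\begin{proposition}[Harmonic approximation]\label{p:approx}
Suppose that \eqref{e:flat} holds with $\eps$ small enough, depending only on $d$ and $\delta$. Then there is a harmonic function $h:B\to[-1,1]$ such that
\begin{equation}\label{e:approx}
\begin{aligned}
u_\sigma&\le x_d+\eps\,h\circ R_\sigma+C\delta\eps&&\text{in }\cOm\cap B_{1/4},\\
u_\sigma&\ge x_d+\eps\,h\circ R_\sigma-C\delta\eps&&\text{in }B_{1/4}.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
\noindent{\it Step 1. Two Poisson integrals.} Assume that $\eps\le\delta/4$ and let $U$ be given by \eqref{e:U}, so that
$$u_\sigma=x_d+\eps\,U\circ R_\sigma\quad\text{in }B_1\cap\{x_d>0\}.$$
By \eqref{e:flat} and \eqref{e:flat2}, $|U|\le1$ in $B_1$ and $|\Delta U|\le\delta$ in $B_1\cap\{|x_d|>\delta/4\}$. So (E1) gives $|\nabla U|\le C/\delta$ in $B_{3/4}\cap\{|x_d|>\delta/2\}$. Let $W$ be the convolution of $U$ with a standard mollifier supported in $B_{\delta^2}$. Then
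$$|W|\le1\quad\text{in }\overline B,\qquad|W-U|\le C_1\delta\quad\text{in }\overline B\cap\{|x_d|\ge\delta\},\qquad\|W\|_{C^N(\overline B)}\le C\delta^{-2N}.$$
Fix a smooth function $\zeta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Let $h$ and $\omega$ be the harmonic functions in $B$ with
$$h=W\qquad\text{and}\qquad\omega=\zeta(x_d/\delta)\qquad\text{on }\partial B,$$
and set
$$h^\pm:=h\pm(2\omega+C_1\delta).$$
We have $|h|\le1$ and $\omega\ge0$. By (E2), $\|h^\pm\|_{C^3(\overline B)}\le K$, where $K$ depends only on $d$ and $\delta$.

\smallskip\noindent{\it Step 2. Comparison on the sphere.} We claim that
$$u_\sigma\le x_d+\eps\,h^+\circ R_\sigma\quad\text{on }\cOm\cap\partial B,\qquad
u_\sigma\ge x_d+\eps\,h^-\circ R_\sigma\quad\text{on }\partial B.$$
Let $x\in\partial B$. If $x_d\ge\delta$, the claim holds because $h^-\le U\le h^+$ at $R_\sigma x$. If $|x_d|<\delta$, then $h^+\ge1$ and $h^-\le-1$ at $R_\sigma x$, and the claim follows from \eqref{e:flat} and \eqref{e:flat2}. If $x_d\le-\delta$, then $x\notin\cOm$ and $x_d+\eps h^-(R_\sigma x)\le-\delta+\eps<0=u_\sigma(x)$.

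\smallskip\noindent{\it Step 3. Conclusion.} The Poisson kernel of $B$ is bounded on $B_{1/4}\times\partial B$, so
$$\omega\le C\,\mathcal H^{d-1}\big(\partial B\cap\{|x_d|\le2\delta\}\big)\le C\delta\quad\text{in }B_{1/4}.$$
Hence $|h^\pm-h|\le C\delta$ in $B_{1/4}$. Applying Lemma \ref{l:comparison}(a) to $h^+$ and Lemma \ref{l:comparison}(b) to $h^-$, we obtain \eqref{e:approx}.
\end{proof}

\section{Improvement of flatness and regularity}\label{s:improvement}

\begin{theorem}[Improvement of flatness]\label{t:improvement}
There is a dimensional constant $C_0\ge2$ such that, for each $\rho\in(0,\frac14]$, the following holds with some $\bar\eps=\bar\eps(d,\rho)\in(0,\rho^2]$. Let $(u,v)$ be a solution of \eqref{e:system} which satisfies \eqref{e:flat} with $\delta=\rho^2$ and $\eps\le\bar\eps$, and let $0\in\partial\Om$. Then the pair
$$\Big(\frac{u(\rho x)}\rho,\frac{v(\rho x)}\rho\Big)$$
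is $(C_0\rho\eps)$-flat, with a direction $\nu$ and slopes $\lambda,\lambda^{-1}\in[\frac12,2]$ such that $|\nu-e_d|+|\lambda-1|\le C_0\eps$.
\end{theorem}

\begin{proof}
Let $h$ be given by Proposition \ref{p:approx} and write $\nabla h(0)=(\xi,c)\in\R^{d-1}\times\R$. Since $h$ is harmonic and $|h|\le1$, its first and second derivatives are bounded by $C$ in $B_{1/4}$. Since $0\in\partial\Om$, \eqref{e:approx} gives $|h(0)|\le C\rho^2$. By Taylor's formula,
$$|h(R_\sigma x)-\xi\cdot x'-\sigma cx_d|\le C\rho^2\quad\text{in }B_\rho.$$
We choose
$$\nu:=\frac{(\eps\xi,1)}{\sqrt{1+\eps^2|\xi|^2}}\qquad\text{and}\qquad\lambda:=e^{\eps c}.$$
For small $\bar\eps$, these satisfy the stated bounds, and
$$\big|\lambda^\sigma x\cdot\nu-x_d-\eps(\xi\cdot x'+\sigma cx_d)\big|\le C\eps^2\le C\rho^2\eps\quad\text{in }B_\rho.$$
Thus \eqref{e:approx} yields
$$u_\sigma\le\lambda^\sigma(x\cdot\nu+C_0\rho^2\eps)\quad\text{in }\Om\cap B_\rho,\qquad
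u_\sigma\ge\lambda^\sigma(x\cdot\nu-C_0\rho^2\eps)\quad\text{in }B_\rho.$$
As $u_\sigma$ is non-negative and vanishes outside $\Om$, this is the required flatness.
\end{proof}

It remains to carry out the usual iteration.

\begin{proof}[Proof of Theorem \ref{t:main}]
Solutions remain solutions under rotations, under the rescalings $u_\sigma(x_0+rx)/r$ (a tangent ball can always be shrunk), and under multiplication of $u$ and $v$ by positive constants, with the corresponding changes of $f$, $g$ and $Q$. So we may assume that $a=b=1$ and that the direction of flatness is $e_d$.

Fix $\rho\in(0,\frac14]$ with $C_0\rho\le\rho^\alpha$. Let $\delta:=\rho^2$, let $\bar\eps$ be as in Theorem \ref{t:improvement}, and set $\eps_0:=\delta\bar\eps/4$. Denoting by $[Q]$ the $C^{0,\alpha}$ seminorm of $Q$ in $B_{3/4}$, we define
$$L:=1+\frac{2[Q]}\delta,\qquad r_j:=\frac{\rho^j}4,\qquad\theta_j:=\min\{\bar\eps,L\rho^{j\alpha}\}\qquad(j\ge0).$$
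Note that $\theta_0=\bar\eps$ and $\theta_{j+1}\ge\rho^\alpha\theta_j$.

\smallskip\noindent{\it Step 1. Flatness at all scales.} Let $y\in\Gamma:=\partial\Om\cap B_{1/2}$. We claim that there are numbers $\lambda_j>0$ and unit vectors $\nu_j$, with $|\nu_{j+1}-\nu_j|\le C_0\theta_j$, such that the pair
$$\frac{u_\sigma(y+r_jx)}{r_j\,\lambda_j^\sigma\sqrt{Q(y)}}\qquad(\sigma=\pm1)$$
satisfies \eqref{e:flat} with $\theta_j$ in place of $\eps$ and $x\cdot\nu_j$ in place of $x_d$.

The weight of this pair is $Q(y+r_jx)/Q(y)$. For every $j$, it differs from $1$ by at most $\min\{4\eps_0,2[Q]\rho^{j\alpha}\}\le\delta\theta_j$. We check the other conditions by induction. For $j=0$ take $\lambda_0=1$ and $\nu_0=e_d$. Since $|y_d|\le\eps_0$ and $|Q(y)^{-1/2}-1|\le\eps_0$, the pair is $10\eps_0$-flat and its right-hand sides are bounded by $\eps_0$. This suffices, as $10\eps_0\le\theta_0$ and $\eps_0\le\delta\theta_0$.

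If the claim holds for $j$, Theorem \ref{t:improvement} provides a direction $\nu_{j+1}$ and a factor $\lambda\in[\frac12,2]$, and we set $\lambda_{j+1}:=\lambda\lambda_j$. The new flatness is $C_0\rho\theta_j\le\theta_{j+1}$, and the new right-hand sides are bounded by $2\rho\,\delta\theta_j\le\delta\theta_{j+1}$. This proves the claim.

\smallskip\noindent{\it Step 2. The normal is H\"older continuous.} By Step 1, $\nu_j$ converges to a unit vector $\nu(y)$, and $|\nu_j-\nu(y)|\le C_0L\rho^{j\alpha}/(1-\rho^\alpha)$. Given $x$ with $0<|x-y|<\frac14$, choose $j$ such that $r_{j+1}\le|x-y|<r_j$. Then $x\in\Om$ if $(x-y)\cdot\nu_j>\theta_jr_j$, and $x\notin\cOm$ if $(x-y)\cdot\nu_j<-\theta_jr_j$. So there is $M=M(d,\alpha,L)$ such that, for all $y\in\Gamma$ and $x\in B_{1/4}(y)$,
\begin{equation}\label{e:trap}
\begin{aligned}
(x-y)\cdot\nu(y)&>M|x-y|^{1+\alpha}&&\Longrightarrow\quad x\in\Om,\\
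(x-y)\cdot\nu(y)&<-M|x-y|^{1+\alpha}&&\Longrightarrow\quad x\notin\cOm.
\end{aligned}
\end{equation}
We deduce that, for $y,z\in\Gamma$ with $r:=|y-z|<\frac18$,
\begin{equation}\label{e:normal}
|(y-z)\cdot\nu(z)|\le Mr^{1+\alpha}\qquad\text{and}\qquad|\nu(y)-\nu(z)|\le10Mr^\alpha.
\end{equation}
The first bound is immediate from \eqref{e:trap}. If the second fails, write $\nu(y)-\nu(z)=\tau e$ with $|e|=1$ and $\tau>10Mr^\alpha$. Then $e\cdot\nu(y)=-e\cdot\nu(z)=\tau/2$, so the point $x:=y+re$ satisfies
$$(x-y)\cdot\nu(y)>5Mr^{1+\alpha}\qquad\text{and}\qquad(x-z)\cdot\nu(z)<-4Mr^{1+\alpha}\le-M|x-z|^{1+\alpha}.$$
By \eqref{e:trap}, $x\in\Om$ and $x\notin\cOm$, which is absurd.

\smallskip\noindent{\it Step 3. The graph.} Fix $y_0\in\Gamma$ and choose coordinates in which $y_0=0$ and $\nu(y_0)=e_d$. Consider the cylinder $Z:=\{|x'|<s,\ |x_d|\le s\}$, with $s$ small. By \eqref{e:trap}, its top lies in $\Om$ and its bottom lies outside $\cOm$, so each of its vertical segments meets $\Gamma$. By \eqref{e:normal}, any two points $y,z\in\Gamma\cap Z$ satisfy $|y_d-z_d|\le\frac12|y-z|$. Hence $\Gamma\cap Z$ is the graph of a Lipschitz function $\gamma$, and $\Om\cap Z$ is the part of $Z$ above it. The first bound in \eqref{e:normal} shows that $\gamma$ is differentiable, with
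$$\nabla\gamma(z')=-\frac{\nu(z)'}{\nu(z)\cdot e_d},\qquad z=(z',\gamma(z')).$$
The second bound shows that $\nabla\gamma\in C^{0,\alpha}$.
\end{proof}

\begin{remark}
If $\bar\eps$ is also chosen small in terms of $[Q]$, then $\partial\Om\cap B_{1/2}$ is a single graph in the original direction of flatness $e_d$. Indeed, $|\nu(y)-e_d|\le C_0\sum_j\theta_j$, which tends to $0$ with $\bar\eps$, while $M$ does not depend on $\bar\eps$. Two distinct points of $\Gamma$ on a vertical line would be at distance at most $2\eps_0$, and would violate the first bound in \eqref{e:normal}.
\end{remark}

\end{document}
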